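\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[scale=0.75]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{exam}{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of the Necessity and Sufficiency\\ of Nowhere Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Sun characterized nowhere equivalence by each of five regularity properties of distributions of correspondences, by the conditional versions of these properties, and by the existence of pure strategy equilibria in large games with a fixed uncountable compact action space. We give a short proof of all three theorems from textbook facts. Every necessity statement is reduced to one observation: a product measure whose second factor has only small atoms puts little mass on the graph of a function. For games, one explicit payoff function, defined directly on the given action space, forces the equilibrium distribution to be such a product.
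\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

Many equilibrium arguments apply a fixed point theorem to the set of distributions of the selections of a correspondence. On the Lebesgue interval this set need not be convex or closed. Sun \cite{Sun} showed that it has the desired regularity on atomless Loeb spaces, and Keisler and Sun \cite{KS} identified saturation as the exact requirement. He and Sun \cite{HS} proved a relative version, in which correspondences are measurable for a countably generated $\sigma$-algebra $\cF$ and selections may use a larger $\sigma$-algebra $\cT$. The exact requirement is then the nowhere equivalence condition of \cite{HSS}.\footnote{Otsuka \cite{Otsuka} has since removed countable generation from the result on conditional distributions, with closed graphs in place of upper hemicontinuity. He observes that necessity for unconditional distributions and for large games fails in that generality, so those two statements are not covered by his extension.} We reprove the three theorems of \cite{HS}, in both directions and under the original hypotheses.

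Our first aim is to simplify necessity for distributions. The proof in \cite{HS} separates the atomic and atomless parts of $\cF$ and represents the latter on an interval. For each $n$ it builds a correspondence with $2n$ values and transports it to the target space, with a further sequence of piecewise linear correspondences for upper hemicontinuity. It ends by quoting a characterization of nowhere equivalence through independent partitions. We code $\cF$ by a map $\phi$ into the Cantor set $C$ and use the single correspondence $t\mapsto\{\phi(t)\}\times C$. If nowhere equivalence fails, then on a fixed set of positive measure every selection is a function of $\phi$. Fubini's theorem then rules out the product distributions that the regularity properties would supply.

Our second aim, where the saving is greatest, is necessity for large games. Building on \cite{RSY}, the proof in \cite{HS} constructs a sequence of games with sawtooth payoffs on stars with $2n$ arms. It analyzes them by estimates in the Prokhorov metric and moves them to the given action space through the theory of absolute retracts. We use one game, on the given action space, whose equilibrium condition says that a certain sum of squares is zero.\footnote{The mechanism is the monotonicity argument for uniqueness of Lasry and Lions \cite{LL}; see \cite[Theorem~4.1]{BC} for static games. Here it serves to prescribe the equilibrium distribution. The payoff is extended to all actions by the familiar device of inf-convolution with the metric.}

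Our third aim is a self-contained proof of sufficiency. One limit lemma gives closedness, compactness and upper hemicontinuity, for conditional and unconditional distributions together. We need neither the list of equivalent conditions from \cite{HSS}, nor hyperspaces, nor the description of limits of selections from \cite{KS}, all of which are used in \cite{HS}. The ingredients of this half are known. Realizing transition probabilities by functions goes back to Maharam \cite{Maharam} and Hoover and Keisler \cite{HK}; see \cite{GP,Otsuka} for related purification arguments. Taking a limit of joint distributions and then realizing it is the method of \cite{KS,HS}.

Section~\ref{sec-basics} fixes notation and lists the facts that we quote. Sections~\ref{sec-dist}--\ref{sec-games} state the theorems, and Sections~\ref{sec-proof} and~\ref{sec-gameproof} prove them.

\section{Basics}\label{sec-basics}

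Fix a complete atomless probability space $(T,\cT,\lambda)$ and a sub-$\sigma$-algebra $\cF$ generated by the null sets and a sequence of measurable sets. Let $C=\{0,1\}^{\bN}$, and let $m$ be the fair coin-tossing measure on $C$. The indicators of the generating sets are the coordinates of a map
\[
\phi\colon T\to C,\qquad\text{with distribution }\kappa=\lambda\phi^{-1}.
\]
Up to null sets, the members of $\cF$ are the sets $\phi^{-1}(S)$ with $S\subseteq C$ Borel.\footnote{Including the null sets in $\cF$ is only a convenience. It does not affect Definition~\ref{def-ne}, and all the examples used for necessity are $\sigma(\phi)$-measurable.}

For a Polish space $X$, write $\cB(X)$ for its Borel sets and $\cM(X)$ for its Borel probability measures with the weak topology. Correspondences have nonempty values. A correspondence $F$ from $T$ to $X$ is $\cF$-measurable when its graph is in $\cF\otimes\cB(X)$. Closedness or compactness of $F(t)$, and the relation $f(t)\in F(t)$ that defines a selection, are required for almost every $t$. Selections are $\cT$-measurable unless otherwise specified. A correspondence $H$ between topological spaces is upper hemicontinuous when $\{y:H(y)\subseteq O\}$ is open for every open $O$.

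\begin{defn}[\cite{HSS}]\label{def-ne}
We call $\cT$ \textbf{nowhere equivalent} to $\cF$ when each nonnull $D\in\cT$ has a subset $D_0\in\cT$ with $\lambda\big(D_0\triangle(D\cap E)\big)>0$ for all $E\in\cF$.
\end{defn}

Beyond elementary measure theory and topology, we use the following facts.
\begin{description}
\item[F1] An uncountable Polish space contains a homeomorphic copy of $C$, and hence of $C^3$. It is Borel isomorphic to $[0,1]$. See \cite{Kechris}.
\item[F2] A subset of $\cM(X)$ is relatively compact if and only if it is tight. Maps into Polish spaces have regular conditional distributions; in particular, a probability measure on a product of two Polish spaces disintegrates over its first marginal. See \cite{Kallenberg}.
\item[F3] Since $\cF$ is complete, every set in $\cF\otimes\cB(X)$ projects onto a set in $\cF$, and every $\cF$-measurable correspondence has an $\cF$-measurable selection. See \cite[Chapter~III]{CV}.
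\item[F4] The image of a compact set under a compact valued upper hemicontinuous correspondence is compact. If such a correspondence has convex values and maps a nonempty compact convex subset of a locally convex Hausdorff space into itself, it has a fixed point. See \cite[Chapter~17]{AB}.
\end{description}

\section{Distribution of correspondences}\label{sec-dist}

For a correspondence $F$ from $T$ to $X$, put
\[
D_F^{\cT}=\{\lambda f^{-1}: f\text{ is a selection of }F\}\subseteq\cM(X).
\]

\begin{thm}[He and Sun \cite{HS}]\label{thm-dist}
Given an uncountable Polish space $X$, each statement below holds if and only if $\cT$ is nowhere equivalent to $\cF$. Here $F$ denotes an $\cF$-measurable correspondence from $T$ to $X$.
\begin{description}
\item[A1] $D_F^{\cT}$ is convex whenever $F$ is closed valued.
\item[A2] $D_F^{\cT}$ is closed whenever $F$ is closed valued.
\item[A3] $D_F^{\cT}$ is compact whenever $F$ is compact valued.
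\item[A4] The correspondence $y\mapsto D_{G_y}^{\cT}$ is upper hemicontinuous whenever $Y$ is Polish and $G$ is a closed valued correspondence from $T\times Y$ to $X$ for which
\begin{description}
\item[a] some compact valued $F$ satisfies $G(t,y)\subseteq F(t)$ for all $(t,y)$;
\item[b] each $G_y=G(\cdot,y)$ is $\cF$-measurable;
\item[c] each $G(t,\cdot)$ is upper hemicontinuous.
\end{description}
\item[A5] Every $\cF$-measurable $q\colon T\to\cM(X)$ admits a $\cT$-measurable $f\colon T\to X$ with $\lambda f^{-1}=\int_T q(t)\rmd\lambda(t)$ and $f(t)\in\supp q(t)$ almost everywhere.
\end{description}
\end{thm}

\section{Regular conditional distribution of correspondences}\label{sec-rcd}

Let $\cG$ be a sub-$\sigma$-algebra of $\cF$. Write $\cR^{\cG}$ for the $\cG$-measurable transition probabilities from $T$ to $X$, that is, the $\cG$-measurable maps $q\colon T\to\cM(X)$. Two of them are identified if they agree almost everywhere. For bounded $\cG\otimes\cB(X)$-measurable $c$, set
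\[
\langle c,q\rangle=\int_T\int_X c(t,x)\,q(t,\mathrm{d}x)\rmd\lambda(t).
\]
Call such a $c$ a \emph{$\cG$-test function} if it is also continuous in $x$; these are the bounded Carath\'eodory functions. The \emph{weak topology} of $\cR^{\cG}$ is generated by the functionals $\langle c,\cdot\rangle$ for $\cG$-test functions $c$. It is Hausdorff, because the test functions $1_E(t)h(x)$ determine $q$ almost everywhere.

The regular conditional distribution $\mu^{f|\cG}\in\cR^{\cG}$ of a $\cT$-measurable $f\colon T\to X$ is characterized by
\begin{equation}\label{eq-rcd}
\langle c,\mu^{f|\cG}\rangle=\int_T c(t,f(t))\rmd\lambda(t)
\quad\text{for all bounded $\cG\otimes\cB(X)$-measurable $c$.}
\end{equation}
Let $\cR_F^{(\cT,\cG)}=\{\mu^{f|\cG}: f\text{ is a selection of }F\}$.

\begin{thm}[He and Sun \cite{HS}]\label{thm-rcd}
With $X$ and $F$ as in Theorem~\ref{thm-dist}, each statement below holds for all sub-$\sigma$-algebras $\cG$ of $\cF$ if and only if $\cT$ is nowhere equivalent to $\cF$.
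\begin{description}
\item[B1] $\cR_F^{(\cT,\cG)}$ is convex whenever $F$ is closed valued.
\item[B2] $\cR_F^{(\cT,\cG)}$ is weakly closed whenever $F$ is closed valued.
\item[B3] $\cR_F^{(\cT,\cG)}$ is weakly compact whenever $F$ is compact valued.
\item[B4] The correspondence $y\mapsto\cR_{G_y}^{(\cT,\cG)}$ is upper hemicontinuous whenever $G$ is as in (A4), even if the compact valued bound in (a) is not measurable.
\item[B5] Every $q\in\cR^{\cG}$ equals $\mu^{f|\cG}$ for some $\cT$-measurable $f\colon T\to X$.
\end{description}
\end{thm}

\section{Large games}\label{sec-games}

Let $K$ be a compact metric space of actions, and let $\cU$ be the space of continuous real functions on $K\times\cM(K)$ with the supremum norm.

\begin{defn}
An $\cF$-measurable large game is an $\cF$-measurable map $G\colon T\to\cU$. A $\cT$-measurable $g\colon T\to K$ is a Nash equilibrium of $G$ when $g(t)$ maximizes $G(t)(\cdot,\lambda g^{-1})$ over $K$ for almost every $t$.
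\end{defn}

Existence under nowhere equivalence was proved in \cite{HSS}, together with a converse that uses a sequence of action spaces. The converse for one arbitrary uncountable action space is from \cite{HS}.

\begin{thm}[He and Sun \cite{HS}]\label{thm-game}
Given an uncountable compact metric space $K$, nowhere equivalence of $\cT$ to $\cF$ holds exactly when all $\cF$-measurable large games with action space $K$ have Nash equilibria.
\end{thm}

\section{Proofs of Theorems~\ref{thm-dist} and~\ref{thm-rcd}}\label{sec-proof}

Each property in Theorem~\ref{thm-rcd} implies its counterpart in Theorem~\ref{thm-dist}. For the first four, take $\cG=\{\emptyset,T\}$. For the fifth, take $\cG=\cF$ and $f$ with $\mu^{f|\cF}=q$. Then $\lambda f^{-1}=\int q\rmd\lambda$. The set $\{(t,x):x\notin\supp q(t)\}$ is the union of the rectangles $\{t:q(t,O)=0\}\times O$ over a countable base of open sets $O$. Applying \eqref{eq-rcd} to its indicator gives $f(t)\in\supp q(t)$ almost everywhere.

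It therefore suffices to prove that nowhere equivalence implies (B1)--(B5), and that (A1)--(A5) all fail without it. Fix a complete compatible metric $d$ on $X$ and a dense sequence $(x_j)$.

\subsection{Preliminary lemmas}

The first lemma is \cite[Lemma~4.4]{HK}. We include the classical proof by exhaustion and bisection; compare \cite{Maharam,Delbaen}.

\begin{lem}\label{lem-realize}
If $\cT$ is nowhere equivalent to $\cF$, every $q\in\cR^{\cF}$ equals $\mu^{f|\cF}$ for some $\cT$-measurable $f$.
\end{lem}

\begin{proof}
Write $P(A)=\lambda(A\mid\cF)$. Given a nonnull $D$, take $D_0$ from Definition~\ref{def-ne} and let $E=\{P(D_0)>P(D)/2\}$. The subset $D'=D_0\triangle(D\cap E)$ of $D$ is nonnull. It coincides with $D_0$ off $E$ and with $D\setminus D_0$ on $E$, so $P(D')\le P(D)/2$. By iteration, for every $\epsilon>0$, each nonnull set has a nonnull subset $B'$ with $P(B')\le\epsilon$.

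Next, every $D\in\cT$ has a subset $B$ with $P(B)=P(D)/2$. Indeed, choose $B\subseteq D$ maximal up to null sets subject to $P(B)\le P(D)/2$.\footnote{Start from $\emptyset$, enlarge repeatedly within the constraint, gaining each time at least half the supremum of the possible gains in measure, and take the union.} If equality fails, then $E=\{P(B)+\epsilon\le P(D)/2\}$ is nonnull for some $\epsilon>0$. Since $P(D\setminus B)\ge\epsilon$ on $E$, the set $(D\setminus B)\cap E$ is nonnull. It thus has a nonnull subset $B'$ with $P(B')\le\epsilon1_E$, and $B\cup B'$ contradicts maximality.

Bisect $T$ in this way, then bisect both halves, and so on. The successive halves containing $t$ give the binary digits of a number $U(t)\in[0,1]$. Each initial word of length $n$ has conditional probability $2^{-n}$, so $U$ is uniform and independent of $\cF$. Identify $X$ with $[0,1]$ as a measurable space by (F1), and put
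\[
f(t)=\min\{x\in[0,1]:q(t,[0,x])\ge U(t)\}.
\]
The event $\{f\le x\}=\{U\le q(\cdot,[0,x])\}$ has conditional probability $q(\cdot,[0,x])$, as required.
\end{proof}

The next two lemmas do not involve nowhere equivalence. They are standard (see \cite[Chapter~2]{CRV} and \cite[Proposition~3.8]{Sun}, respectively), and we prove them for completeness.

\begin{lem}\label{lem-top}
The space $\cR^{\cG}$ is metrizable. If $\cA\subseteq\cG$ is dense for the pseudometric $\lambda(A\triangle B)$, the weak topology is generated by the functionals $\langle1_Ah,\cdot\rangle$ with $A\in\cA$ and $h\in C_b(X)$.
\end{lem}

\begin{proof}
Let $\cH=\{h_1,h_2,\dots\}$ consist of the finite maxima of the functions $(r-n\,d(\cdot,x_j))^+$, with $r\ge0$ rational and $n,j\in\bN$. Every nonnegative continuous function is the supremum of the members of $\cH$ below it. Give $\cR^{\cG}$ the topology generated by $\langle1_Ah,\cdot\rangle$ for $A\in\cA$ and $h\in\cH$. By uniform approximation, $\langle1_Eh,\cdot\rangle$ is continuous for all $E\in\cG$ and $h\in\cH$.

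For a $\cG$-test function $c\ge0$, let $E_i=\{t:h_i(x_j)\le c(t,x_j)\text{ for all }j\}\in\cG$. The functions $\max_{i\le k}1_{E_i}h_i$ increase to $c$, and each is a finite sum of functions $1_Eh$ as above. Hence $\langle c,\cdot\rangle$ is lower semicontinuous. For a general test function $c$, apply this to $\|c\|_\infty\pm c$ to see that $\langle c,\cdot\rangle$ is continuous. So our topology is the weak topology. Finally, $\cA$ can be chosen countable, since $\cG$ is a subspace of the separable pseudometric space $\cF$. This gives metrizability.
\end{proof}

\begin{lem}\label{lem-tight}
If $F$ is compact valued and $\cF$-measurable, then $D_F^{\cT}$ is tight.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. Let $V_{k,N}$ be the union of the closed balls of radius $1/k$ about $x_1,\dots,x_N$. The sets $\{t:F(t)\subseteq V_{k,N}\}$ are measurable by (F3), and increase with $N$ to a set of full measure. Choose $N_k$ for which the measure exceeds $1-\epsilon2^{-k}$. Every selection lies in the compact set $\bigcap_{k\ge1}V_{k,N_k}$ with probability at least $1-\epsilon$.
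\end{proof}

\begin{lem}\label{lem-limit}
Let $\cT$ be nowhere equivalent to $\cF$, and let $F$ be closed valued and $\cF$-measurable. Suppose that $\cT$-measurable maps $f_n\colon T\to X$ have a tight family of distributions, and that $d(f_n(t),F(t))\to0$ almost everywhere. Then a subsequence of $(\mu^{f_n|\cG})$ converges to a point of $\cR_F^{(\cT,\cG)}$.
\end{lem}

\begin{proof}
By (F2), we may pass to a subsequence along which $\lambda(\phi,f_n)^{-1}$ converges to some $\tau\in\cM(C\times X)$, and write $\tau(\mathrm{d}s,\mathrm{d}x)=\kappa(\mathrm{d}s)\,\tau_s(\mathrm{d}x)$. Lemma~\ref{lem-realize} gives $f$ with $\mu^{f|\cF}(t)=\tau_{\phi(t)}$, so that $\lambda(\phi,f)^{-1}=\tau$.

The sets $\phi^{-1}(S)$ with $S$ clopen are dense in $\cF$. For such $S$ and $h\in C_b(X)$, the function $1_S(s)h(x)$ is continuous. Lemma~\ref{lem-top} therefore gives $\mu^{f_n|\cF}\to\mu^{f|\cF}$. By \eqref{eq-rcd}, this means that
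\[
\int_T c(t,f_n(t))\rmd\lambda(t)\longrightarrow\int_T c(t,f(t))\rmd\lambda(t)
\]
for every $\cF$-test function $c$. Taking $\cG$-test functions gives $\mu^{f_n|\cG}\to\mu^{f|\cG}$. Taking $c(t,x)=\min\{1,d(x,F(t))\}$, which is an $\cF$-test function by (F3), shows that $f$ is a selection of $F$.
\end{proof}

\subsection{Proof of the sufficiency parts}

Assume nowhere equivalence and fix $\cG\subseteq\cF$.

\medskip
B1. Given selections $f_1,f_2$ of $F$ and $\alpha\in[0,1]$, Lemma~\ref{lem-realize} provides $f$ with
\[
\mu^{f|\cF}=\alpha\mu^{f_1|\cF}+(1-\alpha)\mu^{f_2|\cF}.
\]
Applying \eqref{eq-rcd} to the indicator of the graph of $F$ shows that $f$ is a selection. Conditioning on $\cG$ gives the same identity with $\cG$ in place of $\cF$.

\medskip
B2. By Lemma~\ref{lem-top}, sequences suffice. If selections $f_n$ satisfy $\mu^{f_n|\cG}\to q$, their distributions converge to $\int q\rmd\lambda$ and so are tight. Lemma~\ref{lem-limit} gives $q\in\cR_F^{(\cT,\cG)}$.

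\medskip
B3. By Lemmas~\ref{lem-tight} and~\ref{lem-limit}, the metrizable space $\cR_F^{(\cT,\cG)}$ is sequentially compact.

\medskip
B4. Suppose that upper hemicontinuity fails at $y$. Then there are an open set $O\supseteq\cR_{G_y}^{(\cT,\cG)}$, points $y_n\to y$, and selections $f_n$ of $G_{y_n}$ with $\mu^{f_n|\cG}\notin O$. The correspondence $t\mapsto G(t,y)\cup\bigcup_nG(t,y_n)$ is $\cF$-measurable by (b), and compact valued by (a), (c) and (F4). So the distributions of the $f_n$ are tight by Lemma~\ref{lem-tight}. By (c), $d(f_n(t),G(t,y))\to0$ almost everywhere. Lemma~\ref{lem-limit} now gives a subsequence of $(\mu^{f_n|\cG})$ converging to a point of $O$, a contradiction.

\medskip
B5. Apply Lemma~\ref{lem-realize} to $q$ and condition on $\cG$. \qed

\subsection{Proof of the necessity parts}\label{subsec-nec}

By (F1), regard $C^3$ as a subspace of $X$. Identify $C\times C$ with $C\times C\times\{0\}$, where $0$ is the zero sequence. Define
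\[
\Phi(t)=\{\phi(t)\}\times C,\qquad \mu=\kappa\otimes m.
\]
The correspondence $\Phi$ is compact valued and $\cF$-measurable.

\begin{lem}\label{lem-graph}
Suppose that the condition in Definition~\ref{def-ne} fails for a nonnull set $D$. If $\rho\in\cM(C)$ and $\kappa\otimes\rho\in D_\Phi^{\cT}$, then $\sup_{z\in C}\rho(\{z\})\ge\lambda(D)$. In particular, $\mu\notin D_\Phi^{\cT}$.
\end{lem}

\begin{proof}
Let $(\phi,u)$ be a selection with distribution $\kappa\otimes\rho$, and let $u_i$ be the $i$-th digit of $u$. By the choice of $D$, the set $D\cap\{u_i=1\}$ agrees up to a null set with $D\cap\phi^{-1}(S_i)$ for some Borel $S_i\subseteq C$. Thus the Borel map $w=(1_{S_i})_{i\in\bN}\colon C\to C$ satisfies $u=w\circ\phi$ almost everywhere on $D$. By Fubini's theorem,
\[
\lambda(D)\le(\kappa\otimes\rho)\big(\{(s,w(s)):s\in C\}\big)=\int_C\rho(\{w(s)\})\rmd\kappa(s).\qedhere
\]
\end{proof}

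Assume now that nowhere equivalence fails, and fix such a set $D$. We refute the five properties in turn.

\medskip
A1. For each $z\in C$, the selection $(\phi,z)$ has distribution $\kappa\otimes\delta_z$. By Lemma~\ref{lem-graph}, the average of these distributions over $n>1/\lambda(D)$ distinct points $z$ is not in $D_\Phi^{\cT}$.

\medskip
A2 and A3. Partition $T$ according to the first $n$ digits of $\phi$. As $\lambda$ is atomless, each cell can be cut into $2^n$ pieces of equal measure. On these pieces, let $u_n$ take the $2^n$ values in $C$ that vanish after the $n$-th digit. Then $\mu_n=\lambda(\phi,u_n)^{-1}\in D_\Phi^{\cT}$ agrees with $\mu$ on all sets determined by the first $n$ digits of the two coordinates. Hence $\mu_n\to\mu\notin D_\Phi^{\cT}$, and $D_\Phi^{\cT}$ is neither closed nor compact.

\medskip
A4. Take $Y=C$ and $G(t,y)=\{\phi(t)\}\times C\times\{y\}$. Conditions (a)--(c) hold, with the constant bound $C^3$. Choose $y_n\to0$ with $y_n\ne0$. The set
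\[
Q=\{\mu_n\otimes\delta_{y_n}:n\ge1\}\cup\{\mu\otimes\delta_0\}
\]
is compact and meets every $D_{G_{y_n}}^{\cT}$. It misses $D_{G_0}^{\cT}$: the measures $\mu_n\otimes\delta_{y_n}$ have the wrong third marginal, and $\mu\otimes\delta_0$ is excluded by Lemma~\ref{lem-graph}. The open set $\cM(X)\setminus Q$ shows that upper hemicontinuity fails at $0$.

\medskip
A5. The $\cF$-measurable map $q(t)=\delta_{\phi(t)}\otimes m$ has $\supp q(t)=\Phi(t)$ and $\int q\rmd\lambda=\mu\notin D_\Phi^{\cT}$. \qed

\section{Proof of Theorem~\ref{thm-game}}\label{sec-gameproof}

Use the notation of Subsection~\ref{subsec-nec} with $X=K$, so that $C\times C\subseteq K$ and $\mu=\kappa\otimes m\in\cM(K)$. Choose a dense sequence $(h_j)$ in the unit ball of $C_b(K)$, and define a toll
\[
p(a,\nu)=\sum_{j\ge1}2^{-j}h_j(a)\int_K h_j\rmd(\nu-\mu),\qquad a\in K,\ \nu\in\cM(K).
\]
The series converges uniformly, so $p$ is continuous, and
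\begin{equation}\label{eq-squares}
\int_K p(\cdot,\nu)\rmd(\nu-\mu)=\sum_{j\ge1}2^{-j}\Big(\int_K h_j\rmd(\nu-\mu)\Big)^2>0\qquad\text{if }\nu\ne\mu.
\end{equation}

\begin{exam}\label{exam}
A player of type $s\in C$ who chooses $a\in K$ pays the least total cost of travelling from $a$ to a point of $\{s\}\times C$ and paying the toll there. That is, $G(t)=v_{\phi(t)}$, where
\[
v_s(a,\nu)=-\min_{z\in C}\Big[d\big(a,(s,z)\big)+p\big((s,z),\nu\big)\Big].
\]
\end{exam}

The function $(s,a,\nu)\mapsto v_s(a,\nu)$ is continuous on a compact metrizable space. Hence $s\mapsto v_s$ is continuous from $C$ to $\cU$, and $G$ is an $\cF$-measurable large game.

\begin{lem}\label{lem-game}
Every Nash equilibrium of Example~\ref{exam} is a selection of $\Phi$ with distribution $\mu$.
\end{lem}

\begin{proof}
We have $v_s(a,\nu)\le-\min_{z}p((s,z),\nu)$, with equality exactly when $a=(s,z)$ for a minimizing $z$. So an equilibrium $g$ with distribution $\nu$ satisfies, for almost every $t$,
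\[
g(t)\in\Phi(t)\qquad\text{and}\qquad p(g(t),\nu)\le p\big((\phi(t),z),\nu\big)\quad\text{for all }z\in C.
\]
Integrating in $(t,z)$ against $\lambda\otimes m$ gives $\int p(\cdot,\nu)\rmd\nu\le\int p(\cdot,\nu)\rmd\mu$. By \eqref{eq-squares}, $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-game}]
If the game in Example~\ref{exam} has an equilibrium, then $\mu\in D_\Phi^{\cT}$ by Lemma~\ref{lem-game}. Nowhere equivalence follows from Lemma~\ref{lem-graph}.

The other direction is the usual fixed point argument. Assume nowhere equivalence. For an $\cF$-measurable game $G$, let $B(t,\nu)$ be the nonempty compact set of maximizers of $G(t)(\cdot,\nu)$. The condition $a\in B(t,\nu)$ amounts to the countably many inequalities $G(t)(a,\nu)\ge G(t)(x_j,\nu)$, with $(x_j)$ dense in $K$. Thus $B_\nu=B(\cdot,\nu)$ is $\cF$-measurable. Also $B(t,\cdot)$ has a closed graph, so it is upper hemicontinuous because $K$ is compact. By (F3), (A1), (A3) and (A4), the correspondence $\nu\mapsto D_{B_\nu}^{\cT}$ on $\cM(K)$ is upper hemicontinuous with nonempty convex compact values. It has a fixed point $\nu$ by (F4). A selection of $B_\nu$ with distribution $\nu$ is a Nash equilibrium.
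\end{proof}

\end{document}
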